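# Sharp existence thresholds for normalized solutions of the quadratic–cubic Schrödinger system in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study positive solutions with prescribed masses of the three-dimensional Schrödinger system with quadratic and cubic interactions. Luo, Wei, Yang and Zhen obtained existence when the quadratic coupling $\beta$ is small compared with the inverse of the larger mass. Except for one resonant value of the cubic coupling, we determine the optimal range of $\beta$ up to constant factors, uniformly in the masses. We also find its exact asymptotics as the mass ratio tends to $0$ or $\infty$. Three different laws occur, one of them logarithmic. We obtain two or three solutions under explicit spectral conditions. In an intermediate range of parameters the positive solution is unique, so the earlier two-solution statement needs an extra hypothesis.

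## 1. Introduction

Fix $\mu_1,\mu_2,\rho>0$. Given $\beta,b_1,b_2>0$, consider

$$
\begin{cases}
-\Delta u+\lambda_1u=f_1(u,v):=\beta uv+\mu_1u^3+\rho v^2u,\\
-\Delta v+\lambda_2v=f_2(u,v):=\frac\beta2u^2+\mu_2v^3+\rho u^2v
\end{cases}
\quad\text{in }\mathbb R^3,\tag{1.1}
$$

$$
\|u\|_2=b_1,\qquad \|v\|_2=b_2.\tag{1.2}
$$

A *positive solution* is a pair $w=(u,v)\in H^1\times H^1$ with $u,v>0$ that solves (1.1)–(1.2) for some real $\lambda_1,\lambda_2$. Solutions are counted up to translation. The energy is $J=\frac12K-\frac14P-\frac\beta2I$, where

$$
K=\int(|\nabla u|^2+|\nabla v|^2),\qquad P=\int(\mu_1u^4+\mu_2v^4+2\rho u^2v^2),\qquad I=\int u^2v .
$$

Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^3$. With infima over $0\ne\varphi\in C_c^\infty(\mathbb R^3)$, set

$$
M=\|Q\|_2^2,\qquad \tau=\inf\frac{\int|\nabla\varphi|^2}{\int Q^2\varphi^2},\qquad
\kappa=\frac{M}{\sqrt{\mu_2}}\inf\frac{\int|\nabla\varphi|^2-\frac{\rho}{\mu_2}\int Q^2\varphi^2}{\int Q\varphi^2}.
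$$

The number $\kappa$ is finite and has the sign of $\tau\mu_2-\rho$.

### Previous results

Let $C_p$ be the best Gagliardo–Nirenberg constant for $L^p(\mathbb R^3)$. The main three-dimensional result of Luo, Wei, Yang and Zhen [13, Theorem 1.3] asserts that a positive ground state and a second positive solution exist if

$$
\beta\,(2b_1^{3/2}+b_2^{3/2})\,C_3^3C_4^2\sqrt{\mu_1b_1+\mu_2b_2+\rho\sqrt{b_1b_2}}<\frac{2\sqrt6}{3}.\tag{1.3}
$$

This condition forces $\beta\le C\max(b_1,b_2)^{-2}$. We know of no later enlargement of this range, and of no nonexistence result for (1.1)–(1.2) with $\beta>0$.

For $\beta=0$, Bartsch, Zhong and Zou [3], improving on [2], proved existence for all masses if $\rho\le\tau\min\mu_i$ or $\rho>\tau\max\mu_i$. They proved nonexistence for large $b_2/b_1$ if $\mu_1\le\rho\le\tau\mu_2$. Gou and Jeanjean [8] found two solutions of related mixed systems with small coupling. For the purely quadratic system with fixed frequencies, Zhao, Zhao and Shi [18] identified Choquard and cubic limit equations, and Chen and Wang [6] recently proved uniqueness.

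### New results

Define

$$
\beta_-=\sup\{\bar\beta:\text{ a positive solution exists for every }\beta\in(0,\bar\beta)\},
$$

$$
\beta_+=\sup\{\beta:\text{ a positive solution exists}\}.
$$

**Theorem 1.** For all masses, $0<\beta_-\le\beta_+\le C\min(b_1,b_2)^{-2}$. Both thresholds have the following asymptotics, where $\sim$ means that the ratio tends to $1$.

(a) As $b_2/b_1\to\infty$,
$$\beta_\pm\sim\frac{4\pi}{b_1^2\sqrt{\mu_2\log(b_2/b_1)}}.$$

(b) If $\rho>\tau\mu_2$, then as $b_2/b_1\to0$,
$$\beta_\pm\sim\frac{4M}{3\sqrt{3\mu_1}\;b_1b_2}.$$

(c) If $\rho<\tau\mu_2$, then as $b_2/b_1\to0$,
$$\beta_\pm\sim\frac{\kappa}{b_2^2}.$$

Moreover, $c\,\Theta\le\beta_-\le\beta_+\le C\,\Theta$, where $c,C>0$ depend only on $\mu_1,\mu_2,\rho$ and

$$
\Theta=\begin{cases}
b_1^{-2}\,[\log(e+b_2/b_1)]^{-1/2}&\text{if } b_1\le b_2,\\
(b_1b_2)^{-1}&\text{if } b_1>b_2,\ \rho>\tau\mu_2,\\
b_2^{-2}&\text{if } b_1>b_2,\ \rho<\tau\mu_2.
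\end{cases}
$$

To state the multiplicity results, let $\mathcal B=\{w\in H^1\times H^1:\|u\|_2\le b_1,\ \|v\|_2\le b_2\}$ and

$$
A_P=\sup_{\mathcal B\setminus\{0\}}\frac{P}{K^{3/2}},\qquad
A_I=\sup_{\mathcal B\setminus\{0\}}\frac{I}{K^{3/4}},\qquad
\beta_0=\frac{16}{27A_I\sqrt{A_P}}.
$$

The Hölder and Gagliardo–Nirenberg inequalities give

$$
A_P\le C_4^4\big(\mu_1b_1+\mu_2b_2+\rho\sqrt{b_1b_2}\big),\qquad
A_I\le\min\Big\{\tfrac13C_3^3(2b_1^{3/2}+b_2^{3/2}),\ C_4^2b_1^{1/2}b_2\Big\}.
$$

Thus (1.3) implies $\beta<\beta_0$, even with $16/9$ in place of $2\sqrt6/3$. Since $C_4^4=4/(3\sqrt3M)$, we also have

$$
\beta_0\ge\frac{4M}{3\sqrt3\;b_2\sqrt{b_1(\mu_1b_1+\mu_2b_2+\rho\sqrt{b_1b_2})}}.\tag{1.4}
$$

**Theorem 2.** (i) If $0<\beta b_2^2<\kappa$, a positive solution exists for every $b_1>0$.

(ii) For each $\theta\in(0,1)$ there is $R_\theta>1$ with the following property. Suppose $\beta>0$ and either

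- **(H1)** $\beta<\beta_0$, or
- **(H2)** $b_2/b_1\ge R_\theta$ and $\beta b_1^2\sqrt{\mu_2\log(b_2/b_1)}\le4\pi\theta$.

Then there is a positive solution of negative energy that is a local minimizer of $J$ under (1.2). Under (H1) it is a ground state, that is, it has least energy among all real solutions of (1.1)–(1.2). If in addition $\beta b_2^2>\kappa$, which is automatic when $\rho\ge\tau\mu_2$, there is a second positive solution.

In particular, for $\rho>\tau\mu_2$ and in both limits of the mass ratio, there are two positive solutions up to $(1-o(1))$ times the explicit threshold, and none beyond $(1+o(1))$ times it.

**Theorem 3.** (a) If $\rho<\tau\min(\mu_1,\mu_2)$, then for any masses and all sufficiently small $\beta>0$ there are at least three positive solutions.

(b) If $\tau\mu_1<\rho<\tau\mu_2$ and $b_2/b_1$ is sufficiently large, then for all sufficiently small $\beta>0$ there is exactly one positive solution.

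Part (b) shows that the condition $\beta b_2^2>\kappa$ cannot be deleted from Theorem 2. It also shows that the two-solution assertion of [13, Theorem 1.3], as stated in the arXiv version, fails for these parameters. The gap is in the energy comparison of [13, §4.2]. There a kinetic term of order $e^{2t}$ is dropped against a gain of order $e^{(3-2m)t}$, with $m<1/2$ and $t\to-\infty$.

We do not prove that $\beta_-=\beta_+$. In the resonant case $\rho=\tau\mu_2$ with $b_2/b_1\to0$, we obtain only $c/(b_1b_2)\le\beta_-\le\beta_+=o(b_2^{-2})$.

The proofs combine scale-invariant pointwise bounds for all positive solutions with a fixed point map that enforces the masses. Relaxing the constraint to $L^2$-balls follows [4, 15], and the dilation argument under (H1) follows [13, 16]. Computing indices of semitrivial solutions is an idea from [7], used for the cubic system in [3]. The positivity of the linearized operator on a half-space is classical and is also used in [6]. The logarithm comes from the borderline behaviour of $-\Delta v=v^3$ in $\mathbb R^3$; compare [1].

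## 2. Pointwise estimates

Besides elliptic regularity, Schwarz symmetrization, the compact embedding $H^1_{\rm rad}\subset L^p$ for $2<p<6$, and Leray–Schauder degree, we use the following results.

**(F1)** [9, 17] The solution $Q$ is unique and optimizes the $L^4$ Gagliardo–Nirenberg inequality, with $\|\nabla Q\|_2^2=3M$ and $\|Q\|_4^4=4M$. On radial functions, $-\Delta+1-3Q^2$ has Morse index one and trivial kernel.

**(F2)** [5] Positive solutions vanishing at infinity of a smooth autonomous, cooperative, fully coupled system, whose linearization at zero is $\operatorname{diag}(-\Delta+\lambda_i)$ with $\lambda_i>0$, are radial about a common point and have negative radial derivatives.

**(F3)** [10, 11, 14] The Choquard equation $-\Delta z+z=(|x|^{-1}*z^2)z$ has a unique positive radial solution in $H^1(\mathbb R^3)$. The linearized operator at this solution has trivial radial kernel.

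The problem is invariant under the scaling

$$
(u,v,\lambda_i,\beta,b_i^2)\mapsto\big(su(s\,\cdot),\,sv(s\,\cdot),\,s^2\lambda_i,\,s\beta,\,b_i^2/s\big),\tag{2.1}
$$

which preserves $\beta b_i^2$, $b_2/b_1$ and the $L^3$ norms. Every $H^1$ solution satisfies the Pohozaev identity

$$
K=\tfrac34(P+\beta I).\tag{2.2}
$$

Testing (1.1) with $(u,v)$ then gives $\lambda_1b_1^2+\lambda_2b_2^2=\frac14P+\frac34\beta I$. Hence positive solutions satisfy

$$
K/3\le\lambda_1b_1^2+\lambda_2b_2^2\le K.\tag{2.3}
$$

We often use Picone's inequality: if $z>0$ and $-\Delta z\ge az$ in an open set, then $\int|\nabla\varphi|^2\ge\int a\varphi^2$ for test functions in that set. We write $r=|x|$ and $G_k=e^{-kr}/(4\pi r)$ for the kernel of $(-\Delta+k^2)^{-1}$.

**Lemma 2.1.** Let $z\ge0$ be a nonzero radial $C^2$ superharmonic function on $\mathbb R^3$. Then $z\ge c/r$ for large $r$, and there is no $c'>0$ with $-\Delta z\ge c'z^3$ for all $r>1$.

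*Proof.* The function $m=-r^2z'$ is nonnegative and nondecreasing, so $z(r)\ge m(r)/r$. Either $z$ is constant or $m$ is eventually positive, which proves the first claim. The differential inequality would give $m>0$ and $m'\ge c'm^3/r$ for $r>1$. Then $m$ would blow up at a finite radius. ∎

In the rest of this section we allow $\beta=0$. A positive solution is smooth and tends to zero at infinity. Both $\lambda_i$ are positive, because a positive superharmonic function on $\mathbb R^3$ is not in $L^2$. By (F2) we may take $u,v$ radial and strictly decreasing. Put

$$
W=\beta v+\mu_1u^2+\rho v^2,\qquad Z=\mu_2v^2+\rho u^2,\qquad\Lambda=\max(\lambda_1,\lambda_2).
$$

The equations read $-\Delta u+\lambda_1u=Wu$ and $-\Delta v+\lambda_2v=Zv+\frac\beta2u^2$.

Picone's inequality with the first Dirichlet eigenfunction of $B_r$ gives

$$
W(r)\le\lambda_1+\pi^2r^{-2}.\tag{2.4}
$$

The maximum principle gives

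$$
W(R)\le\lambda_1/2\quad\Longrightarrow\quad u(r)\le u(R)e^{-\sqrt{\lambda_1}(r-R)/2}\quad(r\ge R).\tag{2.5}
$$

**Lemma 2.2.** Every positive solution satisfies the following estimates. The constants depend only on $\mu_1,\mu_2$, an upper bound for $\rho$, and, in (iv), on $\sigma$.

(i) $u\le C/r$, $\ v\le C/[r(1+\sqrt{\lambda_2}\,r)]$, and $b_2^2\le C\lambda_2^{-1/2}$.

(ii) $b_1^2\le C(\lambda_1^{-1/2}+\beta/\lambda_1)$.

(iii) If $\lambda_1\le\lambda_2$, then $\beta v\le W\le Cr^{-2}$ and $\beta b_2^2\le C$.

(iv) If $\lambda_2\le\sigma\lambda_1$, then $\beta u\le C_\sigma r^{-2}$ and $\beta b_1^2\le C_\sigma$.

(v) $u^2+v^2+\beta u+\beta v\le C\Lambda$, and $\Lambda\ge c\,\beta^4\min(b_1,b_2)^4$.

*Proof.* **Step 1: stability in a half-space.** In $\{x_1>0\}$ the functions $p=-\partial_1u$ and $q=-\partial_1v$ are positive. With $g=\beta u+2\rho uv$, they solve

$$
(-\Delta+\lambda_1-W-2\mu_1u^2)p=gq,\qquad(-\Delta+\lambda_2-Z-2\mu_2v^2)q=gp.
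$$

Let $\eta,\psi\ge0$ be test functions in the half-space. Apply Picone's inequality to the first equation with $\varphi=\eta u$ and to the second with $\psi$, and add. We have $(q/p)\varphi^2+(p/q)\psi^2\ge2\varphi\psi$, and the equation for $u$ gives $\int(|\nabla\varphi|^2+(\lambda_1-W)\varphi^2)=\int u^2|\nabla\eta|^2$. Therefore

$$
\int\big(u^2|\nabla\eta|^2+|\nabla\psi|^2+\lambda_2\psi^2\big)\ge\int\big(2\mu_1u^4\eta^2+3\mu_2v^2\psi^2+2\beta u^2\eta\psi\big).\tag{2.6}
$$

Fix $r>0$. Choose a cutoff $0\le\zeta\le1$ supported in $B_r\cap\{x_1>0\}$, equal to $1$ on a ball of radius $r/4$, with $|\nabla\zeta|\le C/r$. We make three choices in (2.6).

- For $(\eta,\psi)=(\zeta^2,0)$, Cauchy–Schwarz gives $\int u^4\zeta^4\le C/r$.
- For $(\eta,\psi)=(0,\zeta)$, we get $\int(3\mu_2v^2-\lambda_2)\zeta^2\le Cr$.
- If $\beta>0$, write $|\nabla\zeta^3|^2\le C_0r^{-2}\zeta^4$ and take $(\eta,\psi)=(\zeta^3,t\zeta)$ with $t=C_0/(\beta r^2)$. Then $C_0r^{-2}\int u^2\zeta^4\le Ct^2(r+\lambda_2r^3)$.

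Since $u$ and $v$ decrease, these give

$$
u\le C/r,\qquad3\mu_2v^2\le\lambda_2+Cr^{-2},\qquad\beta u\le C\big(r^{-2}+\sqrt{\lambda_2}\,r^{-1}\big).\tag{2.7}
$$

**Step 2: proof of (i)–(iv).** Scale so that $\lambda_2=1$. By (2.7), $Z\le1/2$ for $r\ge R_0$, where $R_0\ge3$ is a constant. In that region

$$
(-\Delta+\tfrac12)v\le\tfrac\beta2u^2,\qquad\beta u^2+\beta^2u^2\le Cr^{-2}.
$$

There we also have $(-\Delta+\frac12)r^{-2}\ge\frac14r^{-2}$ and $(-\Delta+\frac12)e^{-r/2}\ge0$. On the boundary, $v(R_0)\le C$ by (2.7) and $\beta v(R_0)\le\lambda_1+C$ by (2.4). Comparison yields

$$
v\le Cr^{-2},\qquad\beta v\le Cr^{-2}+C\lambda_1e^{-r/2}\qquad(r\ge R_0).
$$

Together with (2.7) this proves (i). Together with (2.4) it proves

$$
W\le Cr^{-2}+C\lambda_1e^{-r/2}\qquad(r>0).\tag{2.8}
$$

By (i), $W\le C\beta/r+C/r^2$. So (2.5) applies with $R=C(\lambda_1^{-1/2}+\beta/\lambda_1)$. Since $u\le C/r$, we get $b_1^2\le CR$, which is (ii).

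If $\lambda_1\le1$, then (2.8) gives $W\le Cr^{-2}$. For $\beta>0$ it follows that $\beta v^2\le C\min(\beta r^{-2},\beta^{-1}r^{-4})$. The integral of the right side is finite and independent of $\beta$. This proves (iii).

If $\lambda_1\ge1/\sigma$, then by (2.8), estimate (2.5) applies with a radius $R_\sigma$ independent of the solution. Use (2.7) for $r\le R_\sigma$ and (2.5) for $r\ge R_\sigma$ to get $\beta u\le C_\sigma r^{-2}$. The same integration proves (iv).

**Step 3: proof of (v).** Let $a=\max(u(0),v(0))$. If the first bound fails along a sequence, scale so that $a^2+\beta a=1$ and $\Lambda\to0$. A subsequence of $(u,v)/a$ converges in $C^2_{\rm loc}$ to a pair $(y_1,y_2)$ of nonnegative superharmonic functions with $\max_iy_i(0)=1$.

If $a$ has a positive limit, then $-\Delta y_i\ge cy_i^3$ for both $i$, contrary to Lemma 2.1. If $a\to0$, then $-\Delta y_2=y_1^2/2$, and (2.4) gives $y_2\le\pi^2r^{-2}$. By Lemma 2.1, $y_2=0$, so $y_1=0$. This is again a contradiction.

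Finally, by (iii) and (iv), one of $\beta u,\beta v$ is at most $C\min(\Lambda,r^{-2})$. Squaring and integrating gives $\beta^2\min(b_1,b_2)^2\le C\sqrt\Lambda$. ∎

Parts (iii) and (iv) show that every positive solution satisfies

$$
\beta\min(b_1,b_2)^2\le C.\tag{2.9}
$$

## 3. Sharp upper bounds

We suppress sequence indices and pass to subsequences freely.

**Proposition 3.1.** Along any sequence of positive solutions with $\ell:=\log(b_2/b_1)\to\infty$,
$$\limsup\beta b_1^2\sqrt{\mu_2\ell}\le4\pi.$$

*Proof.* Scale so that $b_1=1$. We may assume $\beta\ge\ell^{-1/2}\mu_2^{-1/2}$. Then $\beta b_2^2\to\infty$, so $\lambda_2<\lambda_1$ by Lemma 2.2(iii). With $r_0=\ell^2$, part (iv) gives

$$
\int_{r>r_0}u^2\le\frac{C}{\beta^2r_0}\to0.
$$

Hence $m(r):=\int_0^rs^2f_2\,ds$ satisfies $m(r_0)\ge(1-o(1))\beta/(8\pi)$.

Put $k=\sqrt{\lambda_2}$. Part (i) gives $1/k\ge ce^{2\ell}$. Since $v=G_k*f_2$,

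$$
v(r)\ge\frac{e^{-kr}}{kr}\int_0^rs\sinh(ks)f_2\,ds\ge\frac{e^{-kr}m(r)}r.
$$

Thus $m'\ge\mu_2r^2v^3\ge\mu_2(r^{-1}-3k)m^3$. Integrating from $r_0$ to $1/k$, we obtain

$$
\frac1{2m(r_0)^2}\ge\mu_2\Big(\log\frac1{kr_0}-3\Big)\ge(2-o(1))\mu_2\ell.
$$

The lower bound for $m(r_0)$ now gives the claim. ∎

**Proposition 3.2.** Every sequence of positive solutions with $b_2/b_1\to0$ has a subsequence satisfying one of the following:

1. $\kappa\ge0$ and $\limsup\beta b_2^2\le\kappa$;
2. $\beta b_2^2\to0$ and $\limsup\beta b_1b_2\le4M/(3\sqrt{3\mu_1})$.

*Proof.* If $\lambda_2/\lambda_1$ is bounded, then $\beta b_1^2$ is bounded by Lemma 2.2(iv), and alternative 2 holds. Otherwise scale so that $\lambda_2=1$ and $\lambda_1\to0$.

By Lemma 2.2, the functions $u,v,\beta u,\beta v$ and their Laplacians are bounded, and

$$
v+\beta v\le C(1+r)^{-2}.\tag{3.1}
$$

So all four functions converge locally. The limit $y$ of $u$ satisfies $-\Delta y\ge\mu_1y^3$, so $u(0)\to0$ by Lemma 2.1. Hence $\beta u^2\to0$. By (F1), the limit of $v$ is either $Q/\sqrt{\mu_2}$ or $0$.

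**Case 1: $v\to Q/\sqrt{\mu_2}$.** Then $\beta$ is bounded, say $\beta\to\bar\beta\ge0$. By (3.1), $\beta b_2^2\to\bar\beta M/\mu_2$. Picone's inequality for $u$ passes to the limit and gives

$$
\int|\nabla\varphi|^2\ge\int\Big(\frac{\bar\beta}{\sqrt{\mu_2}}Q+\frac\rho{\mu_2}Q^2\Big)\varphi^2 .
$$

Thus $0\le\bar\beta M/\mu_2\le\kappa$, which is alternative 1.

**Case 2: $v\to0$.** By (3.1) and dominated convergence, $\beta b_2^2=\int(\beta v)v\to0$.

The limit $(y_1,y_2)$ of $(\beta u,\beta v)$ satisfies $-\Delta y_1=y_1y_2$ and $y_2=\frac12G_1*y_1^2$. Since $y_1$ is nonincreasing, $y_2\ge cy_1^2$ for $r\ge1$. Lemma 2.1 gives $y_1=y_2=0$. In scale-invariant form, we have shown that

$$
W(0)+Z(0)+\beta u(0)=o(\lambda_2).
$$

Now rescale so that $W(0)=1$. Then $k^2:=\lambda_2\to\infty$, while $\lambda_1\le W(0)=1$. Since $\|G_k\|_1=1/\lambda_2$,

$$
\big\|v-\tfrac\beta2G_k*u^2\big\|_p=o(\|v\|_p)\qquad(p=2,\infty).
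$$

Consequently $v(0)=o(u(0))$. With $\gamma=\beta^2/(2\lambda_2)$, we also get

$$
\beta b_2\le(1+o(1))\,\gamma\|u\|_4^2.\tag{3.2}
$$

From $|\Delta u|\le u(0)$ we get $\|\nabla u\|_\infty\le Cu(0)$. Hence $\lambda_2G_k*u^2=u^2+o(u(0)^2)$ uniformly. For $z=\sqrt{\mu_1+\gamma}\,u$, it follows that

$$
W=z^2+o(z(0)^2)\quad\text{uniformly}.
$$

In particular $z(0)\to1$. So $z$ converges locally to a positive radial solution $\bar z$ of $-\Delta\bar z+\lambda\bar z=\bar z^3$, where $\lambda=\lim\lambda_1$. Lemma 2.1 gives $\lambda>0$.

Lemma 2.2(iii) and (2.5) give uniform exponential decay of $z$. Therefore $z\to\bar z=\sqrt\lambda\,Q(\sqrt\lambda\,\cdot)$ in $L^2\cap L^4$, and $\|z\|_2\|z\|_4^2\to2M$. By (3.2),

$$
\beta b_1b_2\le(1+o(1))\frac{2M\gamma}{(\mu_1+\gamma)^{3/2}}\le(1+o(1))\frac{4M}{3\sqrt{3\mu_1}},
$$

since the quotient is largest at $\gamma=2\mu_1$. ∎

## 4. A fixed point index

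Let $E=(L^3\cap L^4)_{\rm rad}$ and $F=(L^{3/2}+L^{4/3})_{\rm rad}$. For $f\in F$, let $\mathcal R_bf$ be the minimizer of

$$
\tfrac12\|\nabla z\|_2^2-\int fz\quad\text{on}\quad\{z\in H^1_{\rm rad}:\|z\|_2\le b\}.
$$

On $L^2$-bounded sets we have $\|z\|_E\le C(\|\nabla z\|_2^{1/2}+\|\nabla z\|_2^{3/4})$. So the functional is coercive and strictly convex, and the minimizer exists and is unique. Its variational inequality gives

$$
\|\nabla(\mathcal R_bf-\mathcal R_bg)\|_2^2\le\|f-g\|_F\,\|\mathcal R_bf-\mathcal R_bg\|_E.
$$

Thus $\mathcal R_b$ is continuous for the gradient norm. It maps bounded sets to bounded sets of $H^1_{\rm rad}$, so $\mathcal R_b:F\to E$ is continuous and compact. Clearly $\mathcal R_b0=0$.

If $f\ge0$ and $f\ne0$, then

$$
\mathcal R_bf=(-\Delta+\lambda)^{-1}f>0\ \text{ for some }\lambda>0,\qquad\|\mathcal R_bf\|_2=b.\tag{4.1}
$$

Indeed, $\|(-\Delta+\lambda)^{-1}f\|_2$ is continuous in $\lambda$ and tends to $0$ as $\lambda\to\infty$. It tends to $\infty$ as $\lambda\to0$, by monotone convergence, because $G_0*f\ge c/(1+r)\notin L^2$. For the $\lambda$ at which this norm equals $b$, the function $(-\Delta+\lambda)^{-1}f$ satisfies the variational inequality.

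Fix $b_1,b_2$ and define the compact map

$$
T:E^2\to E^2,\qquad T(u,v)=\big(\mathcal R_{b_1}f_1(u_+,v_+),\ \mathcal R_{b_2}f_2(u_+,v_+)\big).
$$

Let $U$ and $V$ be the positive radial solutions of $-\Delta z+\lambda z=\mu_iz^3$, $\|z\|_2=b_i$, for $i=1$ and $i=2$ respectively. Explicitly, $z=\sqrt{\lambda/\mu_i}\,Q(\sqrt\lambda\,\cdot)$ with $\sqrt\lambda=M/(\mu_ib_i^2)$. By scaling,

$$
-\Delta-\beta V-\rho V^2\ge0\quad\Longleftrightarrow\quad\beta b_2^2\le\kappa.\tag{4.2}
$$

By (4.1), for $\beta>0$ the fixed points of $T$ are exactly $(0,0)$, $(0,V)$ and the radial positive solutions. For $\beta=0$ there is also $(U,0)$. Fixed points that converge in $E^2$, with converging parameters, also converge in the gradient norm, and hence in $L^p$ for $2<p\le6$.

Below, "index" means the Leray–Schauder index of a compact, relatively open set of fixed points.

**Lemma 4.1.** The map $S(v)=\mathcal R_{b_2}(\mu_2v_+^3)$ on $E$ has index $1$ at $0$ and index $-1$ at $V$.

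*Proof.* For $s\in[0,1]$, a nonzero fixed point of $v\mapsto\mathcal R_{b_2}(s\mu_2v_+^3)$ satisfies $\|\nabla v\|_2^2\le\mu_2\|v\|_4^4\le C\|\nabla v\|_2^3$. So $\|v\|_4\ge c$, and the index at $0$ is $1$.

By the implicit function theorem for $\lambda$ in (4.1), $S$ is $C^1$ near $V$, and

$$
S'(V)h=(-\Delta+\lambda)^{-1}(3\mu_2V^2h-c_hV).
$$

The constant $c_h$ is such that this function lies in $Y=\{h\in H^1_{\rm rad}:\int hV=0\}$. Give $Y$ the scalar product of $-\Delta+\lambda$. Then $\mathrm{Id}-S'(V)$ is self-adjoint on $Y$ and represents the quadratic form of $L=-\Delta+\lambda-3\mu_2V^2$.

We have $L(V+x\cdot\nabla V)=-2\lambda V$ and $\int V(V+x\cdot\nabla V)=-b_2^2/2\ne0$. By (F1), the form is therefore nondegenerate on $Y$, and its Morse index there is at most one. The function $h=\frac32V+x\cdot\nabla V$ lies in $Y$ and satisfies $\langle Lh,h\rangle=-\frac34\mu_2\int V^4<0$. So $1$ is not an eigenvalue of $S'(V)$, and exactly one eigenvalue, which is simple, exceeds $1$. The index is $-1$. ∎

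**Proposition 4.2.** Let $\beta\ge0$.

(a) The fixed points of $T$ are bounded, locally uniformly in $\beta$, and their total index is $0$.

(b) If $\beta b_2^2\ne\kappa$, the fixed point $(0,V)$ is isolated. Its index is $-1$ if $\beta b_2^2<\kappa$, and $0$ if $\beta b_2^2>\kappa$.

(c) The fixed point $(0,0)$ is isolated. Its index is $1$ if $\beta=0$, and $0$ if $\beta>0$.

Consequently, for $\beta>0$ the positive solutions have total index $1$ if $\beta b_2^2<\kappa$, and $0$ if $\beta b_2^2>\kappa$.

*Proof.* (a) Lemma 2.2(i),(ii) bounds $\lambda_1$ and $\lambda_2$ from above, so (2.3) bounds $K$. The bound is uniform along the homotopy $(t\beta,t\rho)$, $0<t\le1$. At $t=0$ the map is a product of two scalar maps, with fixed point set $\{0,U\}\times\{0,V\}$. By Lemma 4.1 the total index is $(1-1)^2=0$.

(b) Suppose $\beta b_2^2<\kappa$. Apply (4.2) with a slightly larger $\beta$. Since $V$ is bounded, there is $\vartheta<1$ with

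$$
\int(\beta V+\rho V^2)\varphi^2\le\vartheta\int|\nabla\varphi|^2 .
$$

We claim that $(0,V)$ is isolated uniformly for parameters $(\beta',\rho')\in[0,\beta]\times[0,\rho]$. Otherwise there are fixed points $(u,v)\to(0,V)$ with $u\ne0$. Then $f_2\to\mu_2V^3$ in $L^{3/2}$. Also $\lambda_2=b_2^{-2}(\int f_2v-\|\nabla v\|_2^2)$ tends to the positive frequency of $V$. By (4.1) and Young's inequality, $v\to V$ in $L^{3/2}$. Hence $W-(\beta'V+\rho'V^2)\to0$ in $L^{3/2}$. Sobolev's inequality now gives

$$
\|\nabla u\|_2^2\le\int Wu^2\le(\vartheta+o(1))\|\nabla u\|_2^2,
$$

a contradiction. So the index equals its value at $\beta'=\rho'=0$, which is $1\cdot(-1)$.

Suppose $\beta b_2^2>\kappa$. Fix a nonzero radial $\chi\in C_c^\infty$ with $\chi\ge0$, and replace $f_1$ by $f_1+t\chi$, $t\in[0,1]$. A fixed point with $u\ne0$ has $u>0$, $\|u\|_2=b_1$ and $-\Delta u+\lambda_1u\ge Wu$. By (4.2) and Picone's inequality with one fixed test function, $\lambda_1\ge c>0$ for all such fixed points near $(0,V)$. But

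$$
\lambda_1b_1^2\le\int(f_1+t\chi)u\le C\|u\|_E,
$$

so there are none in a small ball around $(0,V)$. A fixed point in that ball with $u=0$ requires $t=0$ and $v=V$. The homotopy is therefore admissible and has no fixed point in the ball at $t=1$. The index is $0$.

(c) For $\beta=0$, use the first homotopy in Lemma 4.1, with $K\le P\le A_PK^{3/2}$.

For $\beta>0$, Lemma 2.2(v) and (2.3) give $K\ge c\beta^4\min(b_1,b_2)^6$ for positive solutions. So $(0,0)$ is isolated locally uniformly in $\beta\in(0,\infty)$, and its index does not depend on $\beta>0$. For large $\beta$ there are no positive solutions by (2.9), and $(0,V)$ has index $0$. By (a), the index of $(0,0)$ is $0$. ∎

This proves Theorem 2(i).

## 5. Proofs of Theorems 1 and 2

The key to (H2) is a gap in the scale-invariant $L^3$ norm.

**Lemma 5.1.** Let $0<\theta<1$ and $D=4\pi\mu_2^{-3/2}(\theta^{-2}-1)^{-1/2}$. Let $b_1=1$, $b_2=e^\ell$ and $0<\beta\le4\pi\theta/\sqrt{\mu_2\ell}$, with $\ell$ sufficiently large. Then no radial nonnegative $(u,v)\in\mathcal B$ satisfies

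$$
-\Delta u\le f_1,\qquad-\Delta v\le f_2,\qquad\|u\|_3^3+\|v\|_3^3=D\ell^{-1/2}.
$$

*Proof.* Suppose there is such a pair. All constants below depend only on $\theta,\mu_1,\mu_2,\rho$. By the Hölder and Sobolev inequalities and $\|u\|_2\le1$,

$$
P\le C(\|u\|_3^2+\|v\|_3^2)K,\qquad I\le\|u\|_{12/5}^2\|v\|_6\le CK^{3/4}.\tag{5.1}
$$

Testing the differential inequalities gives $K\le P+\frac32\beta I$. Since the $L^3$ norms are small, $K\le C\beta^4\le C\ell^{-2}$. Therefore

$$
\|u\|_3^3+I+\int_{B_1}v^3=O(\ell^{-3/2}),\qquad m:=\int_0^\infty s^2f_2\,ds=O(\ell^{-1/2}).
$$

The weak maximum principle gives $v\le G_0*f_2$. By Newton's theorem [12],

$$
rv(r)\le\int_0^\infty\min(1,r/s)\,s^2f_2\,ds\le m.
$$

In particular, $r\int_r^\infty sv^3\,ds\le m^3=O(\ell^{-3/2})$. Insert the three terms of $f_2$ in Newton's formula. For $r\ge1$ we obtain

$$
rv(r)\le y(r):=\frac{\theta}{2\sqrt{\mu_2\ell}}+C\ell^{-3/2}+\mu_2\int_1^rs^2v^3\,ds.
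$$

Thus $y'\le\mu_2y^3/r$. With $R=\ell e^{2\ell}$,

$$
y(R)^{-2}\ge y(1)^{-2}-2\mu_2\log R=\big(4\mu_2(\theta^{-2}-1)+o(1)\big)\ell.
$$

The mass constraint controls the tail:

$$
\int_{r>R}v^3\le\frac mR\,b_2^2=O(\ell^{-3/2}).
$$

Altogether,

$$
\|u\|_3^3+\|v\|_3^3\le\frac{4\pi}{\mu_2}y(R)+O(\ell^{-3/2})\le\big(\tfrac12D+o(1)\big)\ell^{-1/2},
$$

a contradiction. ∎

**Proof of Theorem 2(ii).** Under (H1), put $N=K$ and $N_0=(4/(9A_P))^2$. The definition of $\beta_0$ gives

$$
K-\tfrac34(P+\beta I)\ge N_0^{3/4}\Big(\frac4{9\sqrt{A_P}}-\frac34\beta A_I\Big)>0\quad\text{on }\mathcal B\cap\{K=N_0\}.\tag{5.2}
$$

Under (H2), scale so that $b_1=1$, and put $N=\|u\|_3^3+\|v\|_3^3$ and $N_0=D\ell^{-1/2}$. Write $w_t=t^{3/2}w(t\,\cdot)$, so that

$$
J(w_t)=\tfrac12t^2K-\tfrac14t^3P-\tfrac\beta2t^{3/2}I.
$$

*The local minimizer.* Minimize $J$ on $\mathcal B\cap\{N\le N_0\}$. The infimum is negative, as one sees from $w_t$ with $w$ positive and $t$ small. Minimizing sequences are bounded in $H^1$; under (H2) this follows from (5.1). Schwarz symmetrization and radial compactness give a radial nonnegative minimizer $w$.

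We claim that $N(w)<N_0$. Under (H1), if $N(w)=N_0$, then (5.2) gives $J(w_t)<J(w)$ for $t$ slightly less than $1$, which is impossible. Under (H2), the three constraints are convex and hold strictly at $0$. The Kuhn–Tucker rule gives $\lambda_1,\lambda_2,\nu\ge0$ with

$$
-\Delta u+\lambda_1u+\nu u^2=f_1,\qquad-\Delta v+\lambda_2v+\nu v^2=f_2,
$$

and Lemma 5.1 proves the claim.

So $w$ is a local minimizer on the convex set $\mathcal B$. Its variational inequality says that $w=T(w)$. Since $J(w)<0=J(0,0)<J(0,V)$, it is a positive solution.

*The ground state property under (H1).* Let $\hat w$ be any real solution. If $K(\hat w)\le N_0$, then $J(\hat w)\ge J(w)$. Otherwise choose $t_0<1$ with $K(\hat w_{t_0})=N_0$. The function $t^{-1/2}\frac d{dt}J(\hat w_t)$ is concave. It is positive at $t_0$ by (5.2) and vanishes at $1$ by (2.2). Hence $J(\hat w)>J(\hat w_{t_0})\ge J(w)$.

*The second solution.* For $s\in[0,1]$, let $T_s$ be the map $T$ with $f_i$ replaced by $sf_i$. No fixed point of $T_s$ has $N=N_0$. Under (H1) this follows from (5.2) and the Pohozaev identity $K=\frac{3s}4(P+\beta I)$. Under (H2) it follows from Lemma 5.1.

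The fixed points of this homotopy with $N<N_0$ therefore form a set that is open and closed among all its fixed points. This set is bounded, by (5.1) under (H2). Since $T_0=0$, its slice at $s=1$ has index $1$.

By Proposition 4.2(a), the fixed points of $T$ with $N>N_0$ have total index $-1$. If $\beta b_2^2>\kappa$, then $(0,V)$ has index $0$, so one of them is a positive solution. It differs from $w$. ∎

**Proof of Theorem 1.** Theorem 2 and (2.9) give

$$
0<\beta_0\le\beta_-\le\beta_+\le C\min(b_1,b_2)^{-2}.
$$

Part (a) follows from Theorem 2 under (H2), with $\theta\uparrow1$, and Proposition 3.1. Part (b) follows from (1.4) and Proposition 3.2, whose first alternative is excluded because $\kappa<0$. Part (c) follows from Theorem 2(i) and Proposition 3.2.

By (2.1), $b_1^2\beta_\pm$ depends only on $b_2/b_1$. The comparison with $\Theta$ follows from (a)–(c) for extreme ratios, and from (1.4) and (2.9) for ratios in compact subsets of $(0,\infty)$. ∎

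The bounds stated in the introduction for $\rho=\tau\mu_2$ follow from (1.4) and Proposition 3.2 with $\kappa=0$.

## 6. Proof of Theorem 3

### Part (a)

At $\beta=0$ the two components play symmetric roles. By Proposition 4.2, the fixed points $(0,0)$, $(U,0)$, $(0,V)$ have indices $1,-1,-1$. Surround them by disjoint isolating balls. The degree on the rest of a large ball is then $1$.

These four degrees persist for small $\beta>0$. For such $\beta$, the only fixed points that are not positive solutions are $(0,V)$ and $(0,0)$, and the latter has index $0$. So the first ball, the second ball and the remaining region each contain a positive solution. ∎

### Part (b)

Existence follows from Theorem 2. We prove uniqueness in four steps.

**Step 1: for $\beta=0$ and large $b_2/b_1$ there is no positive solution.** For $\rho\ge\mu_1$ this is contained in [3]. In general, take a sequence of positive solutions with $b_2/b_1\to\infty$, scaled so that $\Lambda=1$. By Lemma 2.2 they are bounded and converge locally.

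Suppose $\lambda_2\to0$. Then $v\to0$ by Lemma 2.1. Since $W(0)\ge\lambda_1=1$ and $u\le C/r$, we get $u\to Q/\sqrt{\mu_1}$ locally. Picone's inequality for $v$ yields $\rho\le\tau\mu_1$, a contradiction.

Suppose $\lambda_2\to\lambda>0$. Then $b_2$ is bounded, so $b_1\to0$ and $u\to0$ in $L^2\cap L^\infty$. Since $Z(0)\ge\lambda_2$ and $v\le C(1+r)^{-2}$, we get $v\to\sqrt{\lambda/\mu_2}\,Q(\sqrt\lambda\,\cdot)$ in $L^3$. Hence

$$
\|\nabla u\|_2^2\le\int Wu^2\le\Big(\frac\rho{\tau\mu_2}+o(1)\Big)\|\nabla u\|_2^2,
$$

again a contradiction.

**Step 2: all positive solutions are small.** Fix $b_1=1$ and a large $b_2=b$. By compactness and Step 1, as $\beta\to0$ positive solutions can accumulate only at $(0,0)$, $(U,0)$ or $(0,V)$.

The uniform isolation shown in the proof of Proposition 4.2(b) excludes $(0,V)$. Convergence to $(U,0)$ would give $\lambda_2\ge c>0$, by Picone's inequality and $\rho>\tau\mu_1$. This contradicts $\lambda_2b^2\le\int f_2v\to0$.

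Thus $K\to0$, and so $P=o(K)$. By (2.2) and (5.1), once $\beta$ is small depending on $b$, every positive solution satisfies $K\le C\beta^4$, with $C$ independent of $b$.

**Step 3: the Choquard limit.** Suppose (b) is false. Then there are sequences $b\to\infty$ and $\varepsilon=\beta^2$ with $\varepsilon b^2\to0$, for which Step 2 applies and two distinct radial positive solutions exist.

Write each solution as $\beta^3(u,v)(\beta^2x)$, with frequencies $\beta^4\lambda$ and $\beta^4k^2$. Then $\|u\|_2=1$, $\|v\|_2=b$, and

$$
(-\Delta+\lambda)u=uv+\varepsilon(\mu_1u^3+\rho v^2u),\qquad v=G_k*g,
$$

where $g=\frac12u^2+\varepsilon(\mu_2v^3+\rho u^2v)$. Step 2, (2.3) and Lemma 2.2(v) give

$$
K(u,v)\le C,\qquad k\to0,\qquad c\le\lambda\le C,\qquad\|u\|_\infty+\|v\|_\infty\le C.
$$

Along a subsequence, $\lambda\to\lambda_*$, $u\to u_*$ in $L^3$ with $u_*\in H^1$, and $v$ converges almost everywhere while staying bounded in $L^6\cap L^\infty$. So $uv=(u-u_*)v+u_*v$ converges in $L^2$. Hence $u\to u_*$ in $H^2$ and $\|u_*\|_2=1$. Since $\varepsilon b^2\to0$, we get $g\to u_*^2/2$ in $X:=L^1\cap L^2$.

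We use the elementary bounds

$$
\|G_k*h\|_\infty\le C\|h\|_X,\qquad\|G_k-G_{\hat k}\|_\infty\le\frac{|k-\hat k|}{4\pi}\qquad(k,\hat k\ge0).\tag{6.1}
$$

They show that $v\to v_*=\frac12G_0*u_*^2$ uniformly. Thus

$$
-\Delta u_*+\lambda_*u_*=\tfrac12(G_0*u_*^2)u_*.
$$

By (F3) and scaling, the condition $\|u_*\|_2=1$ determines $(u_*,\lambda_*)$. So both sequences of solutions have the same limit.

**Step 4: comparing the two solutions.** Mark the second solution with hats, and let $d=\|u-\hat u\|_{H^1}$. Since $G_k*G_k=e^{-kr}/(8\pi k)$, the mass constraint on $v$ reads

$$
8\pi kb^2=\iint e^{-k|x-y|}g(x)g(y)\,dx\,dy.
$$

So $kb^2$ and $\hat kb^2$ both tend to $1/(32\pi)$. For fixed $g\ge0$ the right side decreases in $k$. Subtracting the two identities therefore gives

$$
|k-\hat k|\le Cb^{-2}\|g-\hat g\|_1.
$$

Since $\|G_k\|_2=Ck^{-1/2}$ and $\|\partial_kG_k\|_2=Ck^{-3/2}$, it follows that $\|v-\hat v\|_2\le Cb\|g-\hat g\|_1$. Using the $L^\infty$ bounds, we obtain

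$$
\big\|g-\hat g-\tfrac12(u^2-\hat u^2)\big\|_X\le C\varepsilon\big(d+b\|v-\hat v\|_2\big)\le C\varepsilon d+C\varepsilon b^2\|g-\hat g\|_1.
$$

As $\varepsilon b^2\to0$, this gives $\|g-\hat g\|_X\le Cd$, and the left side is $o(d)$. In particular $d>0$, because the solutions are distinct. By (6.1),

$$
v-\hat v=\tfrac12G_0*(u^2-\hat u^2)+o(d)\quad\text{in }L^\infty.
$$

Put $h=(u-\hat u)/d$ and $\nu=(\lambda-\hat\lambda)/d$. Subtracting the first equations gives

$$
(-\Delta+\lambda)h=vh+\tfrac12\hat u\,G_0*\big((u+\hat u)h\big)-\nu\hat u+o(1)\quad\text{in }L^2.
$$

Testing with $\hat u$ shows that $\nu$ is bounded. Let $\nu\to\nu_*$ and $h\rightharpoonup h_*$ in $H^1$. The right side converges strongly in $L^2$, by Step 3, (6.1), local compactness and the decay of $u_*$ and $v_*$. So $h\to h_*$ in $H^1$, and $\|h_*\|_{H^1}=1$. Since $\int(u+\hat u)h=0$, the limit satisfies

$$
L_*h_*=-\nu_*u_*,\qquad\int u_*h_*=0,
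$$

where $L_*h=(-\Delta+\lambda_*-v_*)h-u_*\,G_0*(u_*h)$.

Scaling gives $L_*(2u_*+x\cdot\nabla u_*)=-2\lambda_*u_*$. By (F3), $h_*$ is a multiple of $2u_*+x\cdot\nabla u_*$. But $\int u_*(2u_*+x\cdot\nabla u_*)=\frac12$, so $h_*=0$. This contradiction completes the proof. ∎
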